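# Optimal concentration from coupling, without Markov or renewal structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes and Redig bounded the moments of separately Lipschitz functions of a Markov chain in terms of coupling times. We prove such bounds under optimal hypotheses, for arbitrary random sequences. For functions with bounded differences, the variance inequality holds if the β-mixing coefficients are summable, and the moment inequality of order $p>2$ holds if $\beta(k)=O(k^{-p/2})$. Both conditions are also necessary for every stationary Markov chain that is countable or irreducible. We obtain a similar equivalence for stretched exponential rates. Finally, the rate $\exp(-\kappa k(\log k)^a)$ guarantees Gaussian concentration for general sequences when $a>1$. For $0\le a\le1$ we determine the exact order of the loss.

## 1. Introduction

Let $E$ be a standard Borel space with a jointly measurable metric $d$. Let $X=(X_1,\dots,X_n)$ be any random element of $E^n$, and put $\mathcal F_i=\sigma(X_1,\dots,X_i)$. For $c\in[0,\infty)^n$, let $\mathrm{Lip}(c)$ be the set of measurable $f:E^n\to\mathbb R$ with
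$$|f(x)-f(y)|\le\sum_i c_i\,d(x_i,y_i).$$
For the discrete metric $d(x,y)=\mathbf 1_{x\ne y}$, these are the functions with bounded differences. We set $c_j=0$ for $j>n$, write $\bar f=f(X)-\mathbb Ef(X)$, and define
$$A_p=\sup\{\|\bar f\|_p:\ f\in \mathrm{Lip}(c),\ \|c\|_2\le1\}.$$
The β-mixing coefficients are
$$\beta(k)=\sup_i\big\|\mathcal L(X_{\le i},X_{\ge i+k})-\mathcal L(X_{\le i})\otimes\mathcal L(X_{\ge i+k})\big\|_{TV},\qquad k\ge1,$$
where $\|\mu-\mu'\|_{TV}=\sup_B|\mu(B)-\mu'(B)|$. For an infinite sequence, $A_p$ and $\beta(k)$ denote the suprema over $n$.

### 1.1 Previous results

Consider a stationary Markov chain on a countable space with the discrete metric, with kernel $P$ and invariant law $\nu$. Take a Markovian coupling with coupling time $T$. The main theorem of Chazottes and Redig [CR, Theorem 6.1] states that, for even $p$ and $\varepsilon>0$,
$$A_p\le C_{p,\varepsilon}\Big\|\sum_zP(X_0,z)\,\hat{\mathbb E}_{X_1,z}(1+T)^{1+\varepsilon}\Big\|_p. \tag{1}$$
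They also prove a variance bound, versions for general metrics, and a Gaussian bound when the coupling is controlled uniformly in the starting points. The strongest related results known to me are as follows.

* **Markov chains.** Dedecker and Gouëzel [DG] proved that an irreducible aperiodic chain has Gaussian concentration if and only if it is geometrically ergodic. Explicit constants are given in [HLMV].
* **Young towers.** Building on Chazottes and Gouëzel [CG], Gouëzel and Melbourne [GM] proved that return-time tails $O(k^{-q})$ with $q>2$ give $A_{2q-2}<\infty$. Stretched exponential tails are treated in [CDM]. These proofs use the renewal structure of the tower. It is remarked in [DG] that the polynomial results can be adapted to Markov chains with polynomial return times to a small set.
* **Other processes.** Results for nonlinear $f$ assume uniform mixing conditions [R1, S, KR, P], bounds on coupling matrices [CCKR], contraction [DF], or a finitary coding by i.i.d. variables [CGT].
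* **Sums.** For additive $f$, sharp moment inequalities under strong mixing are classical [R2, DD]. For centred, bounded, geometrically strongly mixing summands, Merlevède, Peligrad and Rio [MPR] proved tail bounds with exponents of order
$$\frac{t^2}{n+t\log n\log\log n}\qquad\text{and}\qquad\frac{t^2}{n\log n+t}. \tag{2}$$
Bryc and Dembo [BD] proved a large deviation principle at the mixing rate $\exp(-k(\log k)^a)$, $a>1$.

### 1.2 Results

A *decoupling at time $i$* is a random vector $X^i=(X^i_j)_{i<j\le n}$, on an extension of the probability space, that has the law of $X_{>i}$ and is independent of $\mathcal F_i$. Fix one for each $i$, and set
$$\rho_{i,0}=\int d(X_i,y)\,\mathbb P(X_i\in dy),\qquad \rho_{i,k}=d(X_{i+k},X^i_{i+k})\quad(k\ge1),$$
with $\rho_{i,k}=0$ if $i+k>n$. The coupling time is $T_i=\max\{k\ge1:\rho_{i,k}>0\}$, where $\max\emptyset=0$. Put
$$\sigma^2=\max_i\mathbb E\rho_{i,0}^2+2\sum_{k\ge1}\max_i\mathbb E[\rho_{i,0}\rho_{i,k}].$$

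**Theorem 1 (any sequence, any metric).**

(i) $A_2\le\sigma$.

(ii) For $p>2$, $\ A_p\le C_p\big(\sigma+\max_i\big\|(\sum_{k\ge0}\rho_{i,k}^2)^{1/2}\big\|_p\big)$.

(iii) If $d\le1$ and $p\ge2$, then $A_p^2\le4(p-1)\big(1+4\max_i\|T_i\|_{p/2}\big)$.

For a stationary Markov chain, a decoupling is obtained by running the coupling of [CR] from $X_i$ and an independent point of law $\nu$. Let $\mathcal T=\sum_j d(u_j,v_j)$ be their generalized coupling time, where $u,v$ are the coupled paths. If $d\le1$, parts (i) and (ii) give
$$\mathbb E|\bar f|^p\le C_p\,\hat{\mathbb E}_{\nu\otimes\nu}\big[(1+\mathcal T)^{p/2}\big]\,\|c\|_2^p\qquad\text{for all real }p\ge2. \tag{3}$$

**Theorem 2 (any sequence, discrete metric).** Let $b\ge1$.

(a) $A_2^2\le1+2\sum_{k\ge1}\beta(k)$.

(b) If $p>2$ and $\beta(k)\le(b/k)^{p/2}$ for all $k$, then $A_p\le C_p\sqrt b$.

(c) If $0<\gamma<1$ and $\beta(k)\le2e^{-(k/b)^\gamma}$ for all $k$, then $A_p\le C_\gamma\sqrt b\,p^{1/(2\gamma)}$ for all $p\ge2$.

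(d) Let $a\ge0$ and $K,\kappa>0$, and suppose $\beta(k)\le Ke^{-\kappa k(\log k)^a}$ for $k\ge2$. Put
$$R_n=\sum_{j=1}^{1+\lceil\log_2n\rceil}j^{-a}.$$
There is $C=C(a,\kappa,K)$ such that, for $f\in\mathrm{Lip}(c)$,
$$\log\mathbb Ee^{\bar f}\le C\|c\|_2^2\quad\text{if }\|c\|_\infty\le \frac1{CR_n},\qquad\qquad \log\mathbb Ee^{\bar f}\le CR_n\|c\|_2^2\quad\text{always}. \tag{4}$$

By Markov's inequality, (c) and (d) respectively give
$$\mathbb P(|\bar f|\ge t)\le2\exp\Big[-\Big(\frac{t^2}{C'_\gamma b\|c\|_2^2}\Big)^{\gamma}\Big],\qquad 
\mathbb P(|\bar f|\ge t)\le2\exp\Big[-\frac{t^2}{4C(\|c\|_2^2+t\|c\|_\infty R_n)}\Big].$$
For $a>1$ the sequence $R_n$ is bounded, so (4) is Gaussian concentration. For geometric mixing, $a=0$ and $R_n\asymp\log n$.

The next two theorems show that all four parts are sharp. Say that a stationary chain *has a small set* if there are $E_0\subset E$ with $\nu(E_0)>0$, an integer $m\ge1$, a number $\delta\in(0,1)$ and a probability $\mu$ such that
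$$P^m(x,\cdot)\ge\delta\mu\qquad\text{for all }x\in E_0.$$
This holds for every countable chain, with $E_0$ a single point. It also holds for every ψ-irreducible chain [MT, Theorem 5.2.2].

**Theorem 3.** For a stationary Markov chain with a small set, and the discrete metric:

(a) $A_2<\infty$ if and only if $\sum_k\beta(k)<\infty$.

(b) For $p>2$, $A_p<\infty$ if and only if $\beta(k)=O(k^{-p/2})$.

(c) For $0<\gamma<1$, $\sup_{p\ge2}p^{-1/(2\gamma)}A_p<\infty$ if and only if $\beta(k)=O(e^{-\kappa k^\gamma})$ for some $\kappa>0$.

**Theorem 4.** For each $a\in[0,1]$ there is a sequence $(X_i)_{i\ge1}$, each term uniform on $\{0,1\}$, such that $\beta(k)\le2^{-k(\log k)^a/4}$ for $k\ge2$ and
$$\mathbb P(X_1=\dots=X_n=1)\ge e^{-C_0n/R_n}\qquad\text{whenever $n$ is a power of }2.$$
Here $C_0$ is an absolute constant.

For this sequence, $f(x)=(4C_0/R_n)\sum_ix_i$ satisfies
$$\log\mathbb Ee^{\bar f}\ge \frac{C_0n}{R_n}=\frac{R_n}{16C_0}\|c\|_2^2 .$$
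So both occurrences of $R_n$ in (4) have the optimal order.

### 1.3 What is new

Theorem 2 gives the optimal exponents known for towers for *every* β-mixing sequence. It assumes no Markov property, renewal structure, stationarity or uniform mixing, and its constants depend only on the mixing rate.

For the chains covered by (1), Theorem 3 replaces the hypothesis of [CR] by a necessary and sufficient one. In their polynomial house of cards example this doubles the range of moments (Section 5). For irreducible chains, sufficiency of polynomial rates was anticipated by the remark in [DG] mentioned above.

Under β-mixing, Theorem 2(d) extends (2) to nonlinear functions and removes the factor $\log\log n$. Theorem 4 shows that the factors $\log n$ in (2) cannot be reduced, even for sums.

There are two qualifications. For general metrics, (3) starts the coupling from a different law than [CR] does, and I do not claim that either hypothesis implies the other. Also, the sequence in Theorem 4 is not claimed to be stationary. Neither Theorem 2 nor (2) assumes stationarity.

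### 1.4 Tools

Besides Hoeffding's lemma and Azuma's inequality, we use three classical facts.

* **Goldstein's maximal coupling** ([G]; [R2, Theorem 5.1]). The decouplings can be chosen so that $\mathbb P(T_i\ge k)\le\beta(k)$ for all $i$ and all $k\ge1$. We make this choice when proving Theorem 2.
* **The one-sided maximal inequality** [HL]. If $c_i^*=\sup_{k\ge1}(c_{i+1}+\dots+c_{i+k})/k$, then $\|c^*\|_2\le2\|c\|_2$.
* **Hardy's inequality.** $\sum_{k\ge1}\big((x_1+\dots+x_k)/k\big)^2\le4\sum_kx_k^2$.

## 2. Interpolation: proof of Theorem 1(i) and (iii)

In each part of Theorem 1 we may assume that the right side is finite.

Instead of conditioning on the past, we integrate the future against its *unconditional* law. Set
$$H_i=\int f(X_1,\dots,X_i,y)\,\mathbb P(X_{>i}\in dy),\qquad H_0=\mathbb Ef(X),\quad H_n=f(X).$$
Similar functions are used in [DG] to estimate martingale increments at return times. Here they replace the martingale altogether.

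They have two key properties. First, $H_{i-1}$ is obtained from the integral defining $H_i$ by also replacing $X_i$ with the first coordinate of an independent copy of $X_{\ge i}$. Therefore $Y_i=H_i-H_{i-1}$ is $\mathcal F_i$-measurable and
$$|Y_i|\le c_i\rho_{i,0}. \tag{5}$$
Second, $H_i=\mathbb E[f(X_{\le i},X^i)\mid\mathcal F_i]$, so
$$\big|\mathbb E[H_n-H_i\mid\mathcal F_i]\big|\le W_i:=\mathbb E\Big[\sum_{k\ge1}c_{i+k}\rho_{i,k}\Bigm|\mathcal F_i\Big]. \tag{6}$$

**Proof of (i).** Since $\bar f=\sum_iY_i$, we have $\bar f^2=\sum_iY_i^2+2\sum_iY_i(H_n-H_i)$. By (5) and (6),
$$\mathbb E\bar f^2\le\sum_ic_i^2\,\mathbb E\rho_{i,0}^2+2\sum_{k\ge1}\sum_ic_ic_{i+k}\,\mathbb E[\rho_{i,0}\rho_{i,k}]\le\sigma^2\|c\|_2^2.\qquad\square$$

**Proof of (iii).** We adapt the Taylor expansion used for sums in [R2, DD]. Fix $c$, and put
$$e_i=2c_i^2+4c_i\|W_i\|_{p/2},\qquad v_l=2(p-1)\sum_{i\le l}e_i.$$
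Let $\omega$ be the least nonnegative constant such that $\|\bar f\|_p^2\le\omega v_l$ for every $l\le n$ and every $f\in\mathrm{Lip}(c)$ depending only on the first $l$ coordinates. It is finite, because such an $f$ satisfies $|\bar f|\le\sum_{i\le l}c_i$.

Take such an $f$. Let $S_i=H_i-\mathbb EH_i$ and $Z_i=S_i-S_{i-1}$, so that $S_0=0$ and $S_l=\bar f$. By (5) and (6),
$$|Z_i|\le2c_i,\qquad\big\|\mathbb E[S_l-S_i\mid\mathcal F_i]\big\|_{p/2}\le2\|W_i\|_{p/2}.$$
Each $H_i$ is itself given by a function in $\mathrm{Lip}(c)$ of the first $i$ coordinates. Hence $\|S_i\|_p^2\le\omega v_i$, and by convexity
$$\|S_{i-1}+tZ_i\|_p^2\le\omega\,v_i(t),\qquad v_i(t):=(1-t)v_{i-1}+tv_i,\quad 0\le t\le 1.$$

In the identity $|x|^p=p(p-1)\int_0^x|y|^{p-2}(x-y)\,dy$, take $x=S_l$ and split the oriented integral at the points $S_i$. This gives
$$|S_l|^p=p(p-1)\sum_{i\le l}\int_0^1|S_{i-1}+tZ_i|^{p-2}\,Z_i\big[(1-t)Z_i+S_l-S_i\big]\,dt.$$
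Take expectations, condition the $i$-th term on $\mathcal F_i$, and apply Hölder's inequality:
$$\mathbb E|S_l|^p\le p(p-1)\,\omega^{p/2-1}\sum_{i\le l}\int_0^1v_i(t)^{p/2-1}\big[4(1-t)c_i^2+4c_i\|W_i\|_{p/2}\big]dt.$$
Since $v_i(t)$ is nondecreasing in $t$, replacing $1-t$ by its mean $1/2$ does not decrease the integral. The bracket then equals $e_i$. As $v_i-v_{i-1}=2(p-1)e_i$,
$$p(p-1)e_i\int_0^1v_i(t)^{p/2-1}dt=v_i^{p/2}-v_{i-1}^{p/2}.$$
Thus $\mathbb E|S_l|^p\le\omega^{p/2-1}v_l^{p/2}$. By minimality, $\omega^{p/2}\le\omega^{p/2-1}$, so $\omega\le1$.

Finally, $d\le1$ gives $\|W_i\|_{p/2}\le c_i^*\|T_i\|_{p/2}$, and $\sum_ic_ic_i^*\le2\|c\|_2^2$. Therefore
$$v_n\le4(p-1)\big(1+4\max_i\|T_i\|_{p/2}\big)\|c\|_2^2.\qquad\square$$

## 3. Bisection: proof of Theorem 1(ii) and Theorem 2(a)–(c)

We upgrade the variance bound by cutting the sequence once, at the median of the weights $c_j^2$. This is a nonlinear version of the classical doubling argument for sums. Define
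$$\Gamma_p=\sup\Big\{\Big\|\sum_{k\ge0}c_{m+k}\rho_{m,k}\Big\|_p:\ 1\le m\le n,\ \|c\|_2\le1\Big\}.$$
Since $n$ is finite, (5) shows that $A_p<\infty$ whenever $\Gamma_p<\infty$.

**Lemma 5.** Let $f\in\mathrm{Lip}(c)$ with $\|c\|_2\le1$. Then $\bar f=D_1+D_2+\zeta$, where $\|\zeta\|_p\le2\Gamma_p$ for $p\ge1$ and
$$\mathbb E\big[|D_1|^r|D_2|^s\big]\le2^{-(r+s)/2}A_r^rA_s^s\qquad\text{for }r,s\in\{0\}\cup[1,\infty).$$
Here $A_0^0=1$.

*Proof.* Choose $m$ with $\sum_{j<m}c_j^2\le\frac12$ and $\sum_{j>m}c_j^2\le\frac12$. The vectors $U=X_{<m}$ and $V=X^m$ are independent. Put
$$g(u,v)=\int f(u,y,v)\,\mathbb P(X_m\in dy),\qquad\eta=f(X)-g(U,V).$$
Then $|\eta|\le\sum_{k\ge0}c_{m+k}\rho_{m,k}$. Set
$$\zeta=\eta-\mathbb E\eta,\qquad D_1=\mathbb E[g(U,V)\mid U]-\mathbb Eg(U,V),\qquad D_2=g(U,V)-\mathbb E[g(U,V)\mid U].$$
The variable $D_1$ is a centred function of $X_{<m}$ whose Lipschitz vector has norm at most $2^{-1/2}$. Given $U$, the same is true of $D_2$ as a function of $V$, and $V$ has the law of $X_{>m}$. Hence $\mathbb E|D_1|^r\le2^{-r/2}A_r^r$ and $\mathbb E[|D_2|^s\mid U]\le2^{-s/2}A_s^s$. $\square$

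**Proof of Theorem 1(ii).** Since $(1+t)^p\le1+2^pt$ on $[0,1]$,
$$|x+y|^p\le|x|^p+|y|^p+2^p\big(|x|^{p-1}|y|+|x||y|^{p-1}\big).$$
Using Lemma 5, $A_{p-1}\le A_p$ and $A_1\le A_2$, we obtain
$$\|D_1+D_2\|_p^p\le2^{1-p/2}\big(A_p^p+2^pA_p^{p-1}A_2\big)\le2^{1-p/2}(A_p+2^pA_2)^p.$$
Taking the supremum over $f$ gives $A_p\le2^{1/p-1/2}(A_p+2^pA_2)+2\Gamma_p$. Since $p>2$,
$$A_p\le\frac{2^pA_2+2\Gamma_p}{1-2^{1/p-1/2}}. \tag{7}$$
Now use $A_2\le\sigma$, and bound $\Gamma_p$ by the Cauchy–Schwarz inequality. $\square$

**Proof of Theorem 2(a).** Apply Theorem 1(i) with $\rho_{i,0}\le1$ and $\mathbb E\rho_{i,k}\le\mathbb P(T_i\ge k)\le\beta(k)$. $\square$

**Proof of Theorem 2(b).** By (a),
$$A_2^2\le1+2\int_0^\infty\min\{1,(b/x)^{p/2}\}\,dx=1+\frac{2bp}{p-2}.$$
Fix $m$ and $c$ with $\|c\|_2\le1$. Let $s_k=c_{m+1}+\dots+c_{m+k}$, so that $s_0=0$ and $s_k\le\sqrt k$. Then
$$\mathbb Es_{T_m}^p=\sum_{k\ge1}\mathbb P(T_m\ge k)(s_k^p-s_{k-1}^p)\le pb^{p/2}\sum_kk^{-p/2}s_k^{p-1}c_{m+k}\le pb^{p/2}\sum_kc_{m+k}\frac{s_k}k.$$
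By the Cauchy–Schwarz and Hardy inequalities, the last sum is at most $2$. Hence $\Gamma_p\le1+(2p)^{1/p}\sqrt b$, and (7) finishes the proof. $\square$

**Proof of Theorem 2(c).** Let $\alpha=1/(2\gamma)>1/2$. The tail bound on $T_i$ gives $\|1+T_i\|_{q/2}\le C_\gamma b\,q^{2\alpha}$ for $q\ge2$. For integers $q\geq2$ we have $q\le e\,(q!)^{1/q}$, and so
$$\Gamma_q\le\max_i\|1+T_i\|_{q/2}^{1/2}\le C_\gamma\sqrt b\,(q!)^{\alpha/q}.$$

Let $B$ be the supremum of $A_q/(q!)^{\alpha/q}$ over integers $q\ge1$. It is finite because $A_q\le\sqrt n$. By Lemma 5 and the binomial theorem,
$$\mathbb E|D_1+D_2|^q\le2^{-q/2}B^q(q!)^\alpha\sum_{j=0}^q\binom qj^{1-\alpha}\le(q+1)\,\theta^qB^q(q!)^\alpha,$$
where $\theta=2^{\max(1-\alpha,0)-1/2}<1$.

Choose $q_0=q_0(\gamma)\ge2$ such that $(q+1)^{1/q}\theta\le(1+\theta)/2$ for all $q\ge q_0$. For these $q$,
$$\frac{A_q}{(q!)^{\alpha/q}}\le\frac{1+\theta}2B+C_\gamma\sqrt b.$$
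For $q<q_0$, Theorem 1(iii) gives $A_q\le A_{q_0}\le C_\gamma\sqrt b$. Thus $B\le\frac{1+\theta}2B+C_\gamma\sqrt b$, which gives $B\le C'_\gamma\sqrt b$. The result follows from $q!\le q^q$ and the monotonicity of $p\mapsto A_p$. $\square$

## 4. Exponential rates: proof of Theorem 2(d)

We now cut at every dyadic scale. Dyadic recursions for Laplace transforms of sums appear in [MPR]. In this section, constants depend only on $a,\kappa,K$.

**Step 1: the cost of a cut.** Let $\varphi(x)=e^x-1-x$, and put
$$\Psi(s)=\max_m\log\big(1+\mathbb E\varphi(sT_m)\big),\qquad s_0=\frac\kappa2\Big(\frac{\log2}4\Big)^a.$$
We claim that
$$\Psi(s)\le C\,2^{j/4}s^2\qquad\text{for }j\ge1\text{ and }0\le s\le s_0j^a. \tag{8}$$
For integers $k>2^{j/4}$ we have $\kappa(\log k)^a\ge2s_0j^a\ge s+s_0$. Hence $e^{sk}\beta(k)\le Ke^{-s_0k}$, and so $\mathbb Ee^{sT_m}\le e^{s2^{j/4}}+C$. It follows that $\Psi(s)\le s2^{j/4}+C$, which proves (8) for $s\ge s_0$. For $s\le s_0$, the monotonicity of $\varphi(x)/x^2$ gives
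$$\mathbb E\varphi(sT_m)\le(s/s_0)^2\,\mathbb Ee^{s_0T_m}\le Cs^2.$$

**Step 2: the recursion.** For an interval $I\subset\{1,\dots,n\}$ and $\theta>0$, let
$$\Lambda_I(\theta)=\sup_g\ \theta\log\mathbb E\exp\frac{g(X_I)-\mathbb Eg(X_I)}\theta,$$
where $g$ ranges over $\mathrm{Lip}((c_i)_{i\in I})$. This is nonincreasing in $\theta$. Hoeffding's lemma gives $\Lambda_{\{i\}}(\theta)\le c_i^2/(8\theta)$.

Split $I$ into consecutive nonempty intervals $I',I''$, and let $m=\max I'$. Given $g$, put $U=X_{I'}$, $V=X^m_{I''}$ and $\eta=g(X_I)-g(U,V)$. Then $|\eta|\le c_m^*T_m$. Define $D_1,D_2,\zeta$ by the formulas in the proof of Lemma 5, so that $g(X_I)-\mathbb Eg(X_I)=D_1+D_2+\zeta$.

Conditioning on $U$ gives, for $\Theta>0$,
$$\Theta\log\mathbb Ee^{(D_1+D_2)/\Theta}\le\Lambda_{I'}(\Theta)+\Lambda_{I''}(\Theta).$$
Since $\zeta$ is centred, $\varphi(x)\le\varphi(|x|)$ and $\varphi$ is convex, we also have $\mathbb Ee^{\zeta/\theta}\le1+\mathbb E\varphi(2|\eta|/\theta)$. Hölder's inequality now yields
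$$\Lambda_I(\Theta+\theta)\le\Lambda_{I'}(\Theta)+\Lambda_{I''}(\Theta)+\theta\,\Psi(2c_m^*/\theta). \tag{9}$$

**Step 3: a randomly shifted dyadic grid.** Let $J=1+\lceil\log_2n\rceil$, and set
$$\theta_j=\frac18\Big(\frac{j^{-a}}{R_n}+2^{-j/2}\Big)\quad(1\le j\le J),\qquad\theta_0=1-\sum_{j=1}^J\theta_j\ge\frac12.$$
Fix $z\in\{0,\dots,2^{J-1}-1\}$. Let $\mathcal P_j$ be the partition of $\{1,\dots,n\}$ obtained by cutting between $m$ and $m+1$ whenever $2^j$ divides $m+z$. Then $\mathcal P_0$ consists of singletons and $\mathcal P_J$ is a single interval. Each interval of $\mathcal P_j$ is the union of one or two intervals of $\mathcal P_{j-1}$.

Applying (9) at level $j$ with $\Theta=\theta_0+\dots+\theta_{j-1}$ and $\theta=\theta_j$, we get
$$\log\mathbb Ee^{\bar f}\le\frac{\|c\|_2^2}{8\theta_0}+\sum_{j=1}^J\ \sum_{m:\ 2^{j-1}\mid m+z}\theta_j\Psi(2c_m^*/\theta_j).$$
Average over $z$. Each $m$ appears in the $j$-th inner sum with probability $2^{1-j}$.

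Suppose that $\|c\|_\infty\le\varepsilon:=s_0/(16R_n)$. Then $2c_m^*/\theta_j\le s_0j^a$, so (8) applies. Using $1/\theta_j\le8\cdot2^{j/2}$,
$$\log\mathbb Ee^{\bar f}\le\frac{\|c\|_2^2}4+C\sum_{j\ge1}2^{-j}\,2^{j/4}\,2^{j/2}\,\|c^*\|_2^2\le C'\|c\|_2^2.$$
This is the first inequality in (4).

For general $c$, freeze the coordinates with $c_i>\varepsilon$ at a fixed point of $E$, as in [DG]. This changes $f$ by at most $\sum_{c_i>\varepsilon}c_i\le\|c\|_2^2/\varepsilon$. Hence $\log\mathbb Ee^{\bar f}\le(C'+2/\varepsilon)\|c\|_2^2$, which gives the second inequality. $\square$

## 5. Markov chains: proof of Theorem 3

Sufficiency follows from Theorem 2. For necessity we count visits to a small set, as [DG] does in the geometric case, but we count the *simultaneous* visits of two independent copies.

Let $Q=P^m\otimes P^m$, and apply Nummelin splitting as follows. Start from $Y_0\sim\nu\otimes\nu$. At time $j$, draw a fresh Bernoulli variable $U_j$ of mean $\delta^2$, and put $I_j=U_j\mathbf 1\{Y_j\in E_0^2\}$. Then draw $Y_{j+1}$ from

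* $\mu\otimes\mu$, if $I_j=1$;
* $(Q(Y_j,\cdot)-\delta^2\mu\otimes\mu)/(1-\delta^2)$, if $Y_j\in E_0^2$ and $U_j=0$;
* $Q(Y_j,\cdot)$, otherwise.

The process $(Y_j)$ is a stationary $Q$-chain, so its components are independent copies of $(X_{jm})$. The sequence $(I_j)$ is stationary, and the times with $I_j=1$ are renewal times. Put
$$h=\mathbb EI_0=\delta^2\nu(E_0)^2,\qquad N_k=\sum_{j<k}I_j,\qquad\tau=\min\{j\ge0:I_j=1\}.$$

Given $Y_0$ and $\tau=j<k$, both components of $Y_k$ have law $\mu P^{m(k-j-1)}$. By the Markov property and convexity,
$$\beta(mk)\le\iint\|P^{mk}(x,\cdot)-P^{mk}(x',\cdot)\|_{TV}\,\nu(dx)\nu(dx')\le\mathbb P(\tau\ge k). \tag{10}$$

Let $V_k=\sum_{j<k}\mathbf 1\{Y_j\in E_0^2\}$. Given either copy, $V_k$ is a function of $k$ coordinates of the other copy, with differences at most $1$. Apply the definition of $A_p$ first conditionally on one copy, and then to the conditional mean. This gives $\|V_k-\mathbb EV_k\|_p\le2A_p\sqrt k$.

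Moreover, $N_k-\delta^2V_k$ is a martingale with increments bounded by $1$. By Azuma's inequality, there is an absolute constant $C$ with
$$\|N_k-hk\|_p\le(2A_p+C\sqrt p)\sqrt k.$$
Therefore
$$\mathbb P(\tau\ge k)=\mathbb P(N_k=0)\le\Big(\frac{2A_p+C\sqrt p}{h\sqrt k}\Big)^p. \tag{11}$$
As $\beta$ is nonincreasing, (10) and (11) prove (b). They also prove (c), on taking $p$ to be a small multiple of $k^\gamma$ for large $k$.

For (a), suppose $A_2<\infty$. Then $\operatorname{Var}N_k=O(k)$, and $\tau<\infty$ almost surely by (11). In view of (10), it suffices to show that $\mathbb E\tau<\infty$.

Let $\tau_1=\min\{j\ge1:I_j=1\}$. For $0<s<1$, put $F(s)=\mathbb E[s^{\tau_1}\mid I_0=1]$ and $G(s)=\mathbb Es^\tau$. By stationarity,
$$\mathbb P(\tau=j)=\mathbb P(I_1=\dots=I_j=0)-\mathbb P(I_0=\dots=I_j=0)=h\,\mathbb P(\tau_1>j\mid I_0=1).$$
Hence $G(s)=h(1-F(s))/(1-s)$. The renewal equation then gives
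$$\sum_{j\ge0}\operatorname{Cov}(I_0,I_j)s^j=\frac h{1-F(s)}-\frac{h^2}{1-s}=h^2\,\frac{1-G(s)}{(1-s)G(s)}.$$
As $s\uparrow1$, this tends to $h^2\,\mathbb E\tau\in[0,\infty]$. On the other hand,
$$2\sum_{j\ge0}\operatorname{Cov}(I_0,I_j)s^j-\operatorname{Var}I_0=(1-s)^2\sum_{k\ge1}\operatorname{Var}(N_k)\,s^{k-1},$$
which is bounded because $\operatorname{Var}N_k=O(k)$. Thus $\mathbb E\tau<\infty$. $\square$

**Example (house of cards).** Consider the chain that moves from $x\ge0$ to $0$ with probability $q_x\in(0,1)$, and otherwise to $x+1$. Suppose $q_x=s/x$ for large $x$, with $s>2$. In [CR, §8.2] it is shown that $A_p<\infty$ for even $p<s-1$. The exact range is $p\le2(s-1)$, matching the tower exponent of [GM].

Indeed, $\nu(x)\asymp(x+1)^{-s}$, and [CR, §8.2] gives $\hat{\mathbb P}_{x,y}(T\ge k)\le C((x+1)/(x+k))^s$ for $x\ge y$. Averaging over $\nu\otimes\nu$ yields $\beta(k)=O(k^{1-s})$, so Theorem 2(b) applies with $p=2(s-1)$.

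Conversely, let $f$ count the visits to $0$ at times $1,\dots,n$. It vanishes on $\{X_n\ge n\}$, an event of probability of order $n^{1-s}$. So $\mathbb E|\bar f|^p$ is at least of order $n^{p+1-s}$, and $A_p<\infty$ forces $p\le2(s-1)$.

## 6. Proof of Theorem 4

We repeatedly add a signed product measure that favours the all-ones word but vanishes when any one of its blocks is integrated out. At a single scale, this is the familiar way to construct $M$ dependent variables of which any $M-1$ are independent.

**Parameters.** For an integer $l_0\ge2$ and $l\ge0$, put
$$t_l=1+\frac1{64}\sum_{l_0<i\le l}i^{-a},\qquad w_l=2^{-2^l/t_l}.$$
For $l>l_0$, let $M_l$ be the power of $2$ with $t_ll^a<M_l\le2t_ll^a$, and write $k_l=2^l/M_l=2^{r(l)}$.

We have $1\le t_l\le l$, $\ 2\le M_l\le2l^2$ and $k_l\ge2^l/(2l^2)$. So we can fix an absolute constant $l_0$ such that, for all $l>l_0$,
$$r(l)\ge l/2,\qquad M_l^2\,2^{-k_l/(2t_l)}\le\tfrac12,\qquad M_l+l\le k_l/2. \tag{12}$$

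Let $\delta_l$ be the point mass at the all-ones word in $\{0,1\}^{2^l}$. For $l\le l_0$, let $P_l$ be the uniform law on $\{0,1\}^{2^l}$ and let $\Pi_l=0$. For $l>l_0$, define
$$P_l=P_{l-1}\otimes P_{l-1}+\Pi_l,\qquad\Pi_l=w_l\,(\delta_{r(l)}-P_{r(l)})^{\otimes M_l}. \tag{13}$$
Each $P_l$ has total mass $1$, and its marginal on either half is $P_{l-1}$.

**Positivity.** We prove by induction on $l\ge1$ that
$$P_l\ge\tfrac12P_{l-1}\otimes P_{l-1}\qquad\text{and}\qquad P_l\ge w_l\delta_l. \tag{14}$$
This is clear for $l\le l_0$. Let $l>l_0$ and $r=r(l)$. For $r<i\le l$, put
$$g_i=\log_2\frac{w_i}{w_{i-1}^2}=2^i\,\frac{t_i-t_{i-1}}{t_it_{i-1}}\ge0.$$
Since $i\ge l/2$, we have $t_i-t_{i-1}\le l^{-a}/32$. Since $l-r\le M_l\le2t_ll^a$, it follows that $t_r\ge t_l/2$. Therefore
$$\sum_{r<i\le l}g_i\le\frac{2^l}{4t_l^2l^a}\le\frac{k_l}{2t_l}.$$
For $r\le i\le l$, define $x_i=w_r\prod_{r<u\le i}2^{1+g_u}$. From $w_r\le2^{-k_l/t_l}$ and (12),
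$$x_l\le M_l\,2^{-k_l/(2t_l)}\le\frac1{2M_l}. \tag{15}$$

Divide a word of length $2^i$, where $r\le i\le l$, into blocks of length $2^r$. For a set $S$ of these blocks, let $\mu_{i,S}$ be the product measure with factor $P_r$ on the blocks in $S$ and $\delta_r$ on the others. We claim that
$$w_i\,\mu_{i,S}\le x_i^{|S|}P_i\qquad(r\le i<l), \tag{16}$$
$$w_i\,\mu_{i,S}\le\tfrac12x_i^{|S|}\,P_{i-1}\otimes P_{i-1}\qquad(r<i\le l,\ S\ne\emptyset). \tag{17}$$
For $S=\emptyset$, (16) is the induction hypothesis (14). For $i=r$ and $S\neq\emptyset$, it is an equality.

Now suppose (16) holds at level $i-1$. Let $S\ne\emptyset$ have parts $S',S''$ in the two halves. Then
$$w_i\mu_{i,S}=2^{g_i}(w_{i-1}\mu_{i-1,S'})\otimes(w_{i-1}\mu_{i-1,S''})\le2^{g_i}x_{i-1}^{|S|}\,P_{i-1}\otimes P_{i-1}.$$
Since $|S|\ge1$, we have $2^{g_i}x_{i-1}^{|S|}\le\frac12x_i^{|S|}$, which gives (17) at level $i$. If $i<l$, then (17) and (14) give (16) at level $i$. This proves the claim.

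Expand $\Pi_l=w_l\sum_S(-1)^{|S|}\mu_{l,S}$. By (15),
$$\sum_{S\ne\emptyset}x_l^{|S|}=(1+x_l)^{M_l}-1\le e^{1/2}-1<1.$$
So (17) gives $\Pi_l\ge w_l\delta_l-\frac12P_{l-1}\otimes P_{l-1}$, and (14) follows.

The $P_l$ are thus consistent probability measures. They define an infinite sequence $(X_i)$ whose terms are uniform on $\{0,1\}$. For $n=2^l$, (14) gives
$$\mathbb P(X_1=\dots=X_n=1)\ge2^{-n/t_l}.$$
Since $R_n\le l_0+1+64t_l$, this is the required lower bound.

**Mixing.** Fix $i\ge1$ and $k\ge2$, and take $N$ with $2^N\ge i+k$. Let $B_N\supset B_{N-1}\supset\dots\supset B_u$ be the dyadic subintervals of $[1,2^N]$ that contain both $i$ and $i+k$, where $|B_l|=2^l$. Expanding successively on these intervals by (13), we get
$$P_N=Q+\sum_{l=u}^N\Pi_l^{B_l}\otimes Q_l.$$
Here $\Pi_l^{B_l}$ is $\Pi_l$ placed on $B_l$, and $Q_l$ is a probability on the remaining coordinates. Under the probability $Q$, the coordinates on the two sides of the midpoint of $B_u$ are independent. That midpoint separates $i$ from $i+k$.

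Now integrate out the $k-1$ coordinates strictly between $i$ and $i+k$. If $2k_l\le k$, they contain a whole dyadic block of length $k_l$ inside $B_l$, so the $l$-th term vanishes.

If $2k_l>k$, then $2^l>k$, and so $l\ge\log k$. By (12), the $l$-th term then has total variation at most
$$2^{M_l}w_l\le2^{M_l-k_ll^a}\le2^{-l}\,2^{-k_ll^a/2}\le2^{-l}\,2^{-k(\log k)^a/4}.$$

Summing over $l>l_0$, the joint law of $X_{\le i}$ and $(X_{i+k},\dots,X_{2^N})$ is within $\varepsilon=2^{-l_0}2^{-k(\log k)^a/4}$ of a product probability. It is therefore within $3\varepsilon$ of the product of its own marginals. Hence
$$\beta(k)\le3\varepsilon\le2^{-k(\log k)^a/4}.\qquad\square$$
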